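\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\mathop{\rm tr}}
\newcommand{\re}{\mathop{\rm Re}}
\begin{document}
\title{STABILITY OF THE DYNAMO REGIME IN HELICAL MHD TURBULENCE: One-Loop Field Theory with a General Noise Matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Helical MHD with hydrodynamic, magnetic and mixed noises is studied at one loop, without expansion in the mean magnetic field. The noises alone can fix a finite spontaneous field, and conditions for its existence and uniqueness are found. At weak coupling an asymptotically sharp criterion decides the linear stability of this state for all wave vectors. Stability is secured by the turbulent stress, which splits the two polarizations of Alfv\'en waves. Where the splitting vanishes, the long-lived pulses of earlier theory can turn into an instability with growth rate $\sim k^{3/2}$.
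\end{abstract}

\section{Introduction}

Field theory provides a systematic perturbation scheme for randomly stirred fluids, including conducting ones (see \cite{vas} and the references there). If the stirring is helical, the magnetic response function acquires a curl term. This term is linear in the wave vector ${\bf k}$ and destabilizes the state with zero mean field.

In ref.~\cite{dyn} it was proposed that a homogeneous field ${\bf c}$ appears spontaneously, with the magnitude at which the curl term vanishes. In ref.~\cite{HJS} a one-loop value of ${\bf c}$ was given for a general $2\times2$ noise matrix. The linearized induction equation in this theory contains an ``exotic'' term, which produces Alfv\'en pulses with a prefactor linear in time. Two-loop corrections for hydrodynamic noise, and the anisotropic terms of the broken phase, were studied in \cite{two}.

Recently the finite value of ${\bf c}$ was traced to an inconsistent truncation \cite{stab}. For hydrodynamic noise with a fixed degree of helicity the one-loop curl term has no zero. A finite solution was restored in \cite{stab} by a seed curl term in the induction equation. The case of magnetic and mixed noises was left open, and it was judged unlikely that they would help.

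A second problem remains even when the curl term is cancelled. The exotic term couples one wave polarization to the other at order $k$. A loop term of order $k^2$ that couples them in the opposite direction can then overcome the damping. To our knowledge this possibility has not been examined.

Several ingredients used below are known in mean-field electrodynamics. These are the competition of kinetic and current helicities \cite{PFL}, the quasilinear $\alpha$ coefficient and turbulent stress in a field of arbitrary strength \cite{Rud,RS,SSB}, and the need to treat the mean induction and momentum equations together \cite{CHP}.

In this paper both problems are solved at one loop. First, the number of spontaneous fields is bounded by the number of sign changes of a single combination of the helical noises. For one sign change a necessary and sufficient existence condition is obtained. In the power-law model it holds on an open set of parameters, with no seed term. Second, the turbulent stress is shown to split the Alfv\'en frequencies, so that the pulses of oblique waves become bounded beats. Third, the poles of the full response matrix are controlled for all wave vectors at weak coupling. This gives the stability criterion (\ref{S}), (\ref{U}), which is the main result. It proves the stability of the new states outside an exceptional set, and of the seeded state of \cite{stab} for band-limited noise. It also reveals a new instability.

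\section{The formulation of the problem}

We consider the solenoidal fields $\phi=({\bf v},{\bf b})$ in three dimensions, governed by
\begin{align}
\partial_t{\bf v}&=\nu\Delta{\bf v}+w_1\nu\Delta{\bf b}-({\bf v}\partial){\bf v}+({\bf b}\partial){\bf b}-\partial\wp+{\bf F}^v,\nonumber\\
\partial_t{\bf b}&=u\nu\Delta{\bf b}+w_2\nu\Delta{\bf v}-({\bf v}\partial){\bf b}+({\bf b}\partial){\bf v}+gh\,{\rm rot}\,{\bf b}+{\bf F}^b. \label{mhd}
\end{align}
Here $\wp$ is the pressure and $w_1,w_2$ are the cross-dissipation parameters called $v,w$ in \cite{HJS}. Ordinary MHD has $w_1=w_2=0$. We assume
\begin{equation}
u>w_1w_2,\qquad 1+u>|w_1+w_2|. \label{adm}
\end{equation}
The constant $g$ counts loops. The seed term $gh$ of \cite{stab} is optional. It is counted as order $g$ because it has to cancel a one-loop term.

The forces are Gaussian and white in time, with the spectral correlator
\begin{equation}
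g\,[D(p)\otimes P({\bf p})+H(p)\otimes K({\bf p})],\qquad P_{ij}=\delta_{ij}-\frac{p_ip_j}{p^2},\quad K{\bf x}=\frac{i}{p}\,{\bf p}\times{\bf x}.
\end{equation}
The real symmetric $2\times2$ matrices $D$ and $H$ are bounded and satisfy $D\pm H\ge0$. As in \cite{two}, they vanish outside a band $0<p_0\le p\le\Lambda$. The one-loop integrals are then finite, and we work with bare parameters. The model of \cite{HJS} has, inside the band,
\begin{equation}
D^{vv}=g_1\nu^3p^{1-2\epsilon},\quad D^{bb}=g_2\nu^3p^{1-2a\epsilon},\quad D^{vb}=g_3\nu^3p^{1-(1+a)\epsilon}. \label{power}
\end{equation}
Its matrix $H$ is obtained by multiplying these entries by $\rho_1,\rho_2,\rho_3$, respectively.

After the shift ${\bf b}\to{\bf c}+{\bf b}$ the bare linear evolution is generated by
\begin{equation}
A({\bf p})=-p^2N+i({\bf c}\cdot{\bf p})\sigma,\qquad
N=\nu\begin{pmatrix}1&w_1\\ w_2&u\end{pmatrix},\quad
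\sigma=\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\end{equation}
In the Els\"asser variables ${\bf z}^\pm={\bf v}\pm{\bf b}$ one has $\sigma={\rm diag}(1,-1)$. The matrix $N$ then has diagonal entries
$$\nu_\pm=\nu[1+u\pm(w_1+w_2)]/2>0$$
and off-diagonal entries $r_1,r_2$ with $r_1r_2<\nu_+\nu_-$.

Choose $s>0$ with $(r_1+sr_2)^2<4s\nu_+\nu_-$. One can take $s=|r_1/r_2|$ if $r_1r_2\neq0$, and a large or small $s$ otherwise. In the norm defined by $|{\bf z}^+|^2+s|{\bf z}^-|^2$ the matrix $\sigma$ is Hermitian and $N$ has a positive Hermitian part. Hence, for some $0<\nu_0\le\nu_\pm$,
\begin{equation}
\|e^{A({\bf p})t}\|\le e^{-\nu_0p^2t},\qquad t\ge0. \label{semi}
\end{equation}

In the standard field theory with auxiliary fields ${\bf v}',{\bf b}'$ \cite{vas}, the response to a perturbation $\propto e^{i{\bf kx}+\lambda t}$ is the inverse of the one-particle irreducible function. At one loop this function is the $4\times4$ matrix
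\begin{equation}
\Gamma({\bf k},\lambda)=\lambda-A({\bf k})-ghk\,E\otimes K({\bf k})-g\Sigma({\bf k},\lambda) \label{dyson}
\end{equation}
acting on transverse fields. Here $E$ projects onto the magnetic component and $\Sigma$ is the one-loop self-energy. The poles of the response are the zeros of $\det\Gamma$. A state is called unstable if there is a pole with $\re\lambda>0$.

We write $c=|{\bf c}|$, ${\bf e}={\bf c}/c$, $\mu={\bf e}\cdot{\bf p}/p$ and $\int_p=\int d^3p/(2\pi)^3$. Constants implied by $\lesssim$ and $O(\cdot)$ depend only on $N$, $c$, the band and the bound on $D$.

\section{The spontaneous field}

The bare equal-time correlator is $gC$, where $C=C_D\otimes P+C_H\otimes K$ and
\begin{equation}
AC_D+C_DA^\dagger+D=0,\qquad AC_H+C_HA^\dagger+H=0. \label{lyap}
\end{equation}
Put $\tau={\rm diag}(1,-1)$ in the $({\bf v},{\bf b})$ basis, $S=\re C_H$ and $Y={\rm Im}\,C_H^{vb}$. The real and imaginary parts of the second equation are
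\begin{equation}
p^2(NS+SN^T)=H+2cp\mu Y\tau,\qquad p^2Y\tr N=-cp\mu\tr(\tau S). \label{reim}
\end{equation}
The solution of $N^TX+XN=\tau$ is
$$
X=\frac{1}{2\nu(1+u)(u-w_1w_2)}
\begin{pmatrix}u(1+u)-w_2(w_1+w_2)&w_2-uw_1\\ w_2-uw_1&w_1(w_1+w_2)-1-u\end{pmatrix}.
$$
Define
\begin{equation}
{\cal H}=\tr(XH),\quad {\cal D}=\tr(XD),\quad
\beta^2=\frac{c^2}{\nu^2}\,\frac{(1+u)^2-(w_1+w_2)^2}{(1+u)^2(u-w_1w_2)}.
\end{equation}
Multiplying the first equation in (\ref{reim}) by $X$ and taking the trace gives
$$\tr(\tau C_H)=\frac{\cal H}{p^2+\beta^2\mu^2}.$$
The same formula holds for $C_D$ with ${\cal D}$ in place of ${\cal H}$.

The mean electromotive force is $2g\int_pY{\bf p}/p$. The turbulent stress $\langle v_iv_j-b_ib_j\rangle$ is $g\int_p\tr(\tau C_D)P_{ij}$. By axial symmetry they have the forms $g\alpha(c){\bf c}$ and $gQ(c)c_ic_j+{\rm const}\cdot\delta_{ij}$, where
\begin{align}
\alpha(c)&=-\frac{1}{\pi^2\nu(1+u)}\int dp\,p\,{\cal H}(p)\int_0^1\frac{\mu^2\,d\mu}{p^2+\beta^2\mu^2},\label{alpha}\\
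Q(c)&=\frac{\beta^2}{2\pi^2c^2}\int dp\,p^2{\cal D}(p)\int_0^1\frac{\mu^2(1-\mu^2)\,d\mu}{(p^2+\beta^2\mu^2)^2}.\label{Q}
\end{align}
In (\ref{Q}) the angular weight $(1-3\mu^2)/2$ has been integrated by parts. As shown in the next section, the curl term is absent exactly when
\begin{equation}
\alpha(c)+h=0. \label{self}
\end{equation}

For $\epsilon=0$ and $p_0\to0$, formula (\ref{alpha}) is proportional to $\Lambda-3\pi\beta/8+O(\beta^2/\Lambda)$. The first two terms are those of \cite{HJS}. Their zero lies at $\beta\sim\Lambda$, where the remainder is not small. This is the truncation identified in \cite{stab}.

Let $h=0$ and ${\cal H}\not\equiv0$. The substitution $x=p/\mu$ turns (\ref{alpha}) into a Stieltjes transform,
$$
\alpha\propto\int_0^\infty\frac{U(x)\,dx}{x^2(x^2+\beta^2)},\qquad U(x)=\int_0^xp^2{\cal H}(p)\,dp .
$$
Its zeros can be counted by a classical argument \cite{Karlin}. Since $U(0)=0$, the function $U$ changes sign no more often than ${\cal H}$. Let it change sign at $x_1,\dots,x_j$. Suppose that $\alpha$ has $j+1$ zeros $\beta_i^2\ge0$, counted with multiplicity. Partial fractions then give
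\begin{equation}
\int_0^\infty\frac{U(x)\,{\cal P}(x^2)\,dx}{x^2\prod_i(x^2+\beta_i^2)}=0 \label{orth}
\end{equation}
for every polynomial ${\cal P}$ of degree at most $j$. For ${\cal P}(x^2)=\prod_i(x^2-x_i^2)$ the integrand has one sign, which is a contradiction. Thus \emph{the number of spontaneous fields does not exceed the number of sign changes of ${\cal H}$}.

Now let ${\cal H}$ change sign once, and put $I_n=\int p^n{\cal H}\,dp$. The values $\alpha(0)$ and $\lim_{c\to\infty}c^2\alpha(c)$ are negative multiples of $I_{-1}$ and $I_1$. So $I_{-1}I_1<0$ guarantees a root.

Conversely, a root $c>0$ is simple and is the only one, so $I_{-1}\ne0$. Also $I_1=\int Ux^{-2}dx\neq0$. Otherwise (\ref{orth}) would hold with one factor in the denominator and all linear ${\cal P}$. Therefore \emph{a finite spontaneous field exists if and only if}
\begin{equation}
I_{-1}I_1<0, \label{exist}
\end{equation}
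\emph{and it is then unique, with $\alpha'(c)\ne0$.}

For the noises (\ref{power}), ${\cal H}$ is a power of $p$ times a quadratic polynomial in $p^{(1-a)\epsilon}$. There are thus at most two spontaneous fields, and none if $(1-a)\epsilon=0$. For $w_1=w_2=0$,
$${\cal H}\propto ug_1\rho_1p^{1-2\epsilon}-g_2\rho_2p^{1-2a\epsilon}.$$
Condition (\ref{exist}) then says that
\begin{equation}
\frac{g_2\rho_2}{ug_1\rho_1}\quad\mbox{lies strictly between}\quad
\frac{\int_{p_0}^\Lambda p^{-2\epsilon}dp}{\int_{p_0}^\Lambda p^{-2a\epsilon}dp}\quad\mbox{and}\quad
\frac{\int_{p_0}^\Lambda p^{2-2\epsilon}dp}{\int_{p_0}^\Lambda p^{2-2a\epsilon}dp}. \label{window}
\end{equation}
The endpoints are means of the monotone function $p^{2(a-1)\epsilon}$ with two weights whose ratio is $p^2$. By Chebyshev's integral inequality they differ whenever $(1-a)\epsilon\ne0$. This includes the Kolmogorov value $\epsilon=2$ with $a\neq1$.

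If $\epsilon$ and $a\epsilon$ lie in $(1/2,3/2)$, both cutoffs can be removed from (\ref{alpha}), since
$$\int_0^\infty dp\,p^{2-2\epsilon}\int_0^1\frac{\mu^2d\mu}{p^2+\beta^2\mu^2}=\frac{\pi\beta^{1-2\epsilon}}{4(2-\epsilon)|\cos\pi\epsilon|}.$$
For $\rho_1\rho_2>0$ and $a\ne1$ one obtains
\begin{equation}
c=\nu\sqrt u\left[\frac{ug_1\rho_1(2-a\epsilon)\cos\pi a\epsilon}{g_2\rho_2(2-\epsilon)\cos\pi\epsilon}\right]^{1/(2\epsilon(1-a))}.
\end{equation}
In contrast to the value in \cite{HJS}, this field depends on the ratio of the helical noises and not on $\Lambda$.

\section{Corrections to the Alfv\'en waves}

Each one-loop diagram of $\Sigma$ contains one response line and one correlator. A mean perturbation $\bar\phi$ with wave vector ${\bf k}$ scatters a fluctuation from ${\bf p}$ to ${\bf p}+{\bf k}$ through the vertex
\begin{equation}
(W{\bf z})^\pm=-iP({\bf p}+{\bf k})\left[(\bar{\bf z}^\mp\cdot{\bf p})\,{\bf z}^\pm+({\bf z}^\mp\cdot{\bf k})\,\bar{\bf z}^\pm\right]. \label{W}
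\end{equation}
The resulting change of the correlator is
\begin{equation}
Z=\int_0^\infty dt\,e^{-\lambda t}e^{A({\bf p}+{\bf k})t}\,WC\,e^{A({\bf p})^\dagger t}. \label{Z}
\end{equation}
Equivalently, ${\cal L}Z=WC$ with ${\cal L}Z=(\lambda-A({\bf p}+{\bf k}))Z-ZA({\bf p})^\dagger$. In terms of the second moments $T=\int_p(Z+Z^T)$, the sum of the diagrams is
\begin{equation}
(\Sigma\bar\phi)^v_i=-iP_{ij}({\bf k})k_n(T^{vv}-T^{bb})_{jn},\qquad
(\Sigma\bar\phi)^b=i{\bf k}\times{\cal E},\quad{\cal E}_i=\varepsilon_{ijn}T^{vb}_{jn}. \label{Sigma}
\end{equation}

By (\ref{semi}), $T$ is holomorphic in $\lambda$ for $\re\lambda\ge-\nu_0p_0^2/2$. In this half-plane
\begin{equation}
\|\Sigma\|\lesssim k\qquad\mbox{for all }{\bf k}. \label{global}
\end{equation}
For $k\le p_0/2$ the projector in (\ref{W}) is smooth and ${\cal L}^{-1}$ is bounded. Hence every derivative of $T$ in ${\bf k}$ and $\lambda$ is bounded there. No smoothness of the noise is needed.

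At ${\bf k}=0$ the vertex is $W=-i\bar{\bf v}\cdot{\bf p}+i(\bar{\bf b}\cdot{\bf p})\sigma$. For real $\bar\phi$ and $\lambda=0$ one has $Z(-{\bf p})=Z({\bf p})^*$, so $T=\int_p(Z+Z^\dagger)$. The matrix $Z+Z^\dagger$ solves the variation of (\ref{lyap}) under ${\bf c}\to{\bf c}+\bar{\bf b}$, and $\bar{\bf v}$ drops out. This is the Ward identity
\begin{equation}
T\big|_{{\bf k}=0,\,\lambda=0}=\bar{\bf b}\cdot\frac{\partial}{\partial{\bf c}}\int_pC .
\end{equation}
The part of $\Sigma$ linear in $k$ is therefore fixed by $\alpha$ and $Q$. We denote the rest by $R$.

Let $\delta$ be the angle between ${\bf n}={\bf k}/k$ and ${\bf e}$, and put $\gamma=ck\cos\delta$. Since $\Gamma(-{\bf k},\lambda^*)=\Gamma({\bf k},\lambda)^*$, we may assume $\gamma\ge0$. We use the polarizations ${\bf l}=({\bf e}-{\bf n}\cos\delta)/\sin\delta$ and ${\bf m}={\bf n}\times{\bf l}$, extended to $\delta=0$ by continuity. Differentiating $\alpha{\bf c}$ and $Qc_ic_j$ gives, in the blocks $(l,m)$,
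\begin{equation}
\Gamma=\begin{pmatrix}G_l^{-1}&ig\tilde\alpha kE\\ -i(g\tilde\alpha k+\chi)E&G_m^{-1}\end{pmatrix}-gR,\qquad
G_j^{-1}=\lambda+k^2N-i\gamma\begin{pmatrix}0&M_j\\1&0\end{pmatrix}. \label{block}
\end{equation}
Here $\tilde\alpha=\alpha+h$ and
\begin{equation}
\chi=gkc\,\alpha'\sin^2\delta,\qquad M_m=1-gQ,\qquad M_l=1-gQ-gcQ'\sin^2\delta .
\end{equation}
The term $\chi$ is the exotic one. The terms with $Q$ come from $\langle{\bf v}'{\bf b}\rangle$. They are of the same order in $g$ and $k$ as $\chi$, but are absent from the linearized equations of \cite{HJS}.

The remainder satisfies, for $k\le p_0/2$,
\begin{equation}
\|R\|\lesssim k(k+|\lambda|),\qquad\|R_{lm}\|\lesssim k(\gamma+k^2+|\lambda|). \label{R}
\end{equation}
The first bound follows from the smoothness of $T$. For the second, write $\Sigma_{lm}=kf(k,\delta,\lambda)$, where $f$ is smooth and $k$ takes both signs. At $\delta=\pi/2$ the rotation by $\pi$ about ${\bf e}$ reverses ${\bf k}$ and ${\bf m}$ and fixes ${\bf l}$. Hence $f$ is even in $k$ at this angle, and $\partial_kf(0,\delta,0)=O(\cos\delta)$. Taylor's formula gives the bound.

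Condition (\ref{self}) is necessary for stability at any $g>0$. Indeed, take $\delta=0$ and $\lambda=kz$. As $k\to0$, the function $k^{-4}\det\Gamma$ tends locally uniformly to $(z^2+c^2M_m)^2-g^2\tilde\alpha^2z^2$. This polynomial has a root with $\re z\ge g|\tilde\alpha|/2$. If $\tilde\alpha\neq0$, Hurwitz's theorem gives an unstable pole. From now on $\tilde\alpha=0$ and $c>0$.

To first order in $k$ the matrix (\ref{block}) is then triangular. Its frequencies are $\pm\omega_l$ and $\pm\omega_m$, where $\omega_j=\gamma\sqrt{M_j}$. Their half-difference is
\begin{equation}
\Delta=\tfrac12|\omega_l-\omega_m|=\tfrac14\,gc|Q'|\gamma\sin^2\delta\,(1+O(g)). \label{split}
\end{equation}
As an illustration, drop $R$ and take $u=1$, $w_1=w_2=0$. The initial condition $b_l=1$, with the other amplitudes zero, gives
\begin{equation}
b_m(t)=i\chi\,e^{-\nu k^2t}\,\frac{\omega_l\sin\omega_lt-\omega_m\sin\omega_mt}{\omega_l^2-\omega_m^2}.
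\end{equation}
A factor linear in $t$ appears only in the limit $\omega_l=\omega_m$, that is, for ${\bf k}\perp{\bf c}$ or $Q'=0$. Otherwise there are beats. Their amplitude is at most $|\chi|/2\Delta\simeq2|\alpha'|/(c|Q'|\cos\delta)$, which does not grow as $k\to0$.

It remains to find the coupling of ${\bf m}$ back to ${\bf l}$. In the Els\"asser basis it has the form
\begin{equation}
[R_{lm}({\bf k},\pm i\gamma)]_{\pm\pm}=\kappa_\pm k^2\cos\delta+O(k^3), \label{kdef}
\end{equation}
with real $\kappa_\pm$ independent of $\delta$. To see this, take $\bar{\bf z}^+={\bf m}$, $\bar{\bf z}^-=0$ and $\lambda=i\gamma$. The required element of $\Sigma$ is $-ik_jl_iT^{-+}_{ji}$. The noise $D$ does not contribute, by the reflection ${\bf m}\to-{\bf m}$. For the noise $H$, with $p_m={\bf p}\cdot{\bf m}$, (\ref{W}) gives
$$
Z=-\tfrac i2\left[p_mF\otimes P({\bf p}+{\bf k})K+\tilde F\otimes P({\bf p}+{\bf k}){\bf m}\,{\bf k}^TK\right].
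$$
The $2\times2$ matrices $F$ and $\tilde F$ solve
$$
{\cal L}F=2\begin{pmatrix}0&0\\C_H^{-+}&C_H^{--}\end{pmatrix},\qquad
{\cal L}\tilde F=2\begin{pmatrix}C_H^{-+}&C_H^{--}\\0&0\end{pmatrix}.
$$
Put $\varpi[F]=F_{-+}-F_{+-}$. The identities ${\bf p}^TK=0$, ${\bf k}^TK{\bf k}=0$ and ${\bf k}^TK{\bf l}=-{\bf l}^TK{\bf k}=-ikp_m/p$ give
$$
[\Sigma_{lm}]_{++}=\frac{ik}{2}\int_p\frac{p_m^2}{p}\left\{\varpi[F]-\frac{{\bf k}\cdot{\bf p}}{p^2}(F+\tilde F)_{-+}\right\}+O(k^3).
$$
Moreover ${\cal L}={\cal L}_0+2({\bf k}\cdot{\bf p})N+i\gamma(1-\sigma)+O(k^2)$, where the added matrices act from the left. Only the component of ${\bf k}$ along ${\bf e}$ survives the azimuthal average. This proves (\ref{kdef}) for the upper sign, with
\begin{align}
\kappa_+&=\frac i4\int_pp\,(1-\mu^2)\,{\cal K},\nonumber\\
{\cal K}&=-2p\mu\,\varpi[{\cal L}_0^{-1}NF]-ic\,\varpi[{\cal L}_0^{-1}(1-\sigma)F]-\frac\mu p(F+\tilde F)_{-+}, \label{kgen}
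\end{align}
where $F$ and $\tilde F$ are taken at ${\bf k}=0$. The map ${\bf b}\to-{\bf b}$ shows that $\kappa_-$ equals $-\kappa_+$ with the signs of $H^{vb},w_1,w_2$ reversed. Both are real, because $R(-{\bf k},\lambda^*)=R({\bf k},\lambda)^*$.

For $w_1=w_2=0$ we evaluate (\ref{kgen}) explicitly. On each shell use units $p=\nu_\pm=1$, and put
$$r=\frac{1-u}{1+u},\qquad q=1-r^2,\qquad y=c\mu,\qquad\Omega=q+y^2.$$
Write $s[F]=F_{-+}+F_{+-}$ and $d[F]=F_{++}-F_{--}$. The equation ${\cal L}_0F=B$ is solved by
\begin{gather*}
s[F]=\frac{s[B]-r\tr B-iy\varpi[B]}{2\Omega},\qquad\varpi[F]=\tfrac12\varpi[B]-iy\,s[F],\\
\tr F=\tfrac12\tr B-r\,s[F],\qquad d[F]=\tfrac12d[B].
\end{gather*}
Let $\varrho=(1-r)H^{vv}-(1+r)H^{bb}$ and $\Theta=H^{vv}+H^{bb}-2H^{vb}$. Applying these rules first to $C_H$ and then to $F$ and $\tilde F$ gives
\begin{gather*}
2C_H^{-+}=\frac{(1-iy)\varrho}{\Omega},\qquad2C_H^{--}=\Theta-\frac{r\varrho}{\Omega},\\
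s[F]=\varrho\Big(\frac{1-iy}{\Omega^2}-\frac1{2\Omega}\Big)-\frac{r\Theta}{2\Omega},\qquad
s[\tilde F]=\frac{(1+iy)\Theta}{2\Omega}-\frac{r\varrho}{\Omega^2}.
\end{gather*}
Only the following even or odd parts in $y$ contribute to the integral:
\begin{align*}
\varpi[{\cal L}_0^{-1}NF]_{\rm odd}&=iyq\Big[\varrho\Big(\frac1{4\Omega^2}-\frac1{\Omega^3}\Big)+\frac{r\Theta}{2\Omega^2}\Big],\\
[(F+\tilde F)_{-+}]_{\rm odd}&=iy\Big[\frac{r\Theta}{4\Omega}-\frac{(2-r)\varrho}{2\Omega^2}\Big],\\
\varpi[{\cal L}_0^{-1}(1-\sigma)F]_{\rm even}&=\psi'(y),\qquad\psi=\frac{\varrho y}{2\Omega^2}-\frac{r\Theta y}{4\Omega}.
\end{align*}
The function $(1-\mu^2)^2\psi$ vanishes at $\mu=\pm1$. Under the integral, $c\psi'$ may therefore be replaced by $\mu(y\psi'+4\psi)$. Then ${\cal K}$ reduces to $-i\mu yr[(1-r)\varrho-\Theta y^2]/2\Omega^2$. Restoring the units, we find
\begin{align}
\kappa_\pm={}&\pm\frac{(1-u)\,c}{8\pi^2u(1+u)^2\nu^3}\int\frac{dp}{p}\int_0^1\frac{\mu^2(1-\mu^2)\,d\mu}{(p^2+\beta^2\mu^2)^2}\nonumber\\
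&\times\left[(uH^{vv}-H^{bb})p^2-(H^{vv}+H^{bb}\mp2H^{vb})\beta^2\mu^2\right]. \label{kappa}
\end{align}

\section{Stability of the dynamo regime}

We can now state the criterion. \emph{Fix $N$ satisfying (\ref{adm}), $c>0$, the band, a bound on $D$ and a tolerance $\eta>0$. There are $g_0,\theta>0$, depending only on these data, such that the following holds for $0<g<g_0$ and $\alpha(c)+h=0$. If}
\begin{equation}
g|\alpha'|\,(|\kappa_\pm|+\eta)\le\nu_\pm\,c\,|Q'|\qquad\mbox{\it for both signs}, \label{S}
\end{equation}
\emph{then for every ${\bf k}\ne0$ there is no pole with $\re\lambda\ge-\theta\min(k^2,p_0^2)$. If}
\begin{equation}
g|\alpha'|\,(|\kappa_\pm|-\eta)>\nu_\pm\,c\,|Q'|\qquad\mbox{\it for at least one sign}, \label{U}
\end{equation}
\emph{then the state is unstable.}

The proof reduces $\det\Gamma$ to a scalar function. Throughout, $\theta\le\nu_0/2$ and $\lambda$ lies in the half-plane just named. By (\ref{semi}), $\|(\lambda-A)^{-1}\|\lesssim k^{-2}$. Together with (\ref{global}), this makes $\Gamma$ invertible for $k\ge p_0/2$ and small $g$. So let $k\le p_0/2$, and define
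$$
d_j=\nu_0k^2+\min_\pm|\lambda\mp i\omega_j|,\qquad d=\min(d_l,d_m).
$$

Rescaling the velocity by $\sqrt{M_j}$ turns $G_j^{-1}$ into $\lambda+k^2N_j-i\omega_j\sigma$, with $N_j=N+O(g)$. Positivity of the Hermitian part of $N_j$ gives $\|G_j\|\lesssim k^{-2}$. When $\lambda$ is much farther than $\|N\|k^2$ from $\pm i\omega_j$, a Neumann series gives the inverse of that distance instead. Since also $|\lambda|\le d+2\gamma$, these facts and (\ref{R}) imply
\begin{equation}
\|G_j\|\lesssim1/d_j,\qquad\|R\|\lesssim d,\qquad\|R_{lm}\|\lesssim k(\gamma+d). \label{bounds}
\end{equation}

Let $\Gamma_0$ be the matrix (\ref{block}) without the term $\chi$. By (\ref{bounds}) it is invertible for small $g$. Block inversion gives $(\Gamma_0^{-1})_{lm}=g\tilde G_lR_{lm}\tilde G_m$, where $\tilde G_j=G_j+O(g/d_j)$. The exotic term has rank one. Hence the poles are exactly the zeros of the holomorphic function
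\begin{equation}
\Psi(\lambda)=\frac{\det\Gamma}{\det\Gamma_0}=1-ig\chi\,[\tilde G_lR_{lm}\tilde G_m]^{bb}. \label{Psi}
\end{equation}
If $\chi=0$ there are none. In general (\ref{bounds}) gives
\begin{equation}
|\Psi-1|\lesssim g^2+V,\qquad V=\frac{g|\chi|k\gamma}{d_ld_m}.
\end{equation}

Introduce a small number $\xi$, to be chosen before $g_0$. If $\max(d_l,d_m)\ge\xi\gamma$, then $V\lesssim g^2/\xi$ and $\Psi\ne0$ for small $g$. This covers, in particular, the directions nearly perpendicular to ${\bf c}$.

In the remaining, resonant, region $k^2\lesssim\xi\gamma$ and $|\lambda\mp i\gamma|\lesssim(\xi+g)\gamma$ for one of the signs. Let $\Pi_\pm$ project onto ${\bf z}^\pm$. In the Els\"asser basis the rescaled $G_j^{-1}$ has off-diagonal entries $O(k^2)$, and its nonresonant diagonal entry has modulus at least $\gamma$. Therefore
$$
\tilde G_j=\frac{\Pi_\pm}{\lambda\mp i\omega_j+\nu_\pm k^2}+O\Big(\frac{\xi+g}{d_j}\Big),
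$$
and the modulus of the denominator is comparable to $d_j$. By (\ref{kdef}) and $\partial_\lambda R=O(k)$,
$$[R_{lm}]_{\pm\pm}=\kappa_\pm k^2\cos\delta+O((\xi+g)k\gamma).$$
Inserting these expressions into (\ref{Psi}) and using $\Pi_\pm^{bb}=1/2$, we get
\begin{equation}
\Psi=\Psi_0+O((\xi+g)V),\qquad\Psi_0=1-\frac{iJ}{\zeta^2+\Delta^2}, \label{model}
\end{equation}
where
$$
\zeta=\lambda\mp\tfrac i2(\omega_l+\omega_m)+\nu_\pm k^2,\qquad J=\tfrac12g^2\alpha'\kappa_\pm k^2\gamma\sin^2\delta .
$$

The zeros of $\Psi_0$ are $\pm\zeta_0$, where $\zeta_0=x+ix'$ with $x\ge0$, $2xx'=J$ and $x'^2-x^2=\Delta^2$. Each zero lies within a distance $2x$ of the corresponding pole $\pm i\Delta$. For $Q'\neq0$, (\ref{split}) gives
\begin{equation}
x\le\frac{|J|}{2\Delta}=\frac{g|\alpha'\kappa_\pm|}{c|Q'|}\,k^2\,(1+O(g)). \label{x}
\end{equation}

Assume (\ref{S}) and $\chi\ne0$, so that $Q'\neq0$. Since $d_l+d_m\ge2\Delta$, we have $d_ld_m\gtrsim k^2\Delta$. Hence $V\lesssim g|\alpha'/Q'|\lesssim1/\eta$. The coefficients $\kappa_\pm$ are bounded, so (\ref{S}) and (\ref{x}) give $x\le(\nu_\pm-2\theta)k^2$ for a suitable $\theta=\theta(\eta)$ and small $g$. In our half-plane $\re\zeta\ge(\nu_\pm-\theta)k^2$. Thus $\zeta$ stays at least $\theta k^2$ away from both zeros, and
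$$|\Psi_0|\ge\Big(\frac{\theta}{\theta+2\nu_\pm}\Big)^2.$$
Choose $\xi$ and then $g_0$ so that the error in (\ref{model}) is smaller than this bound. Then $\Psi\ne0$, which proves the first statement.

Assume (\ref{U}), so that $\alpha'\neq0$ and $|\kappa_\pm|>\eta$ for the sign in question. Fix $\delta\in(0,\pi/2)$ and let $k\to0$. If $Q'\ne0$, then $J/\Delta^2\to0$ and the inequality in (\ref{x}) becomes an asymptotic equality. If $Q'=0$, then $x=\sqrt{|J|/2}\propto k^{3/2}$. In both cases there is $\eta_1\in(0,1/2)$, depending only on the fixed data, such that $(1-\eta_1)x>\nu_\pm k^2$ for small $g$ and $k$.

The disc $|\zeta-\zeta_0|\le\eta_1x$ then lies in $\re\lambda>0$. It also lies in the resonant region, because $\Delta=O(g\gamma)$ and $x=o(k)$. It contains one zero and no pole of $\Psi_0$. On its boundary,
$$
\Big(\frac{\eta_1}{2+\eta_1}\Big)^2\le|\Psi_0|\le25,\qquad V\lesssim\frac{|1-\Psi_0|}{|\kappa_\pm|}\lesssim\frac1\eta .
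$$
For small $\xi$ and $g_0$, Rouch\'e's theorem gives a zero of $\Psi$ in the disc. This proves the second statement.

When $Q'=0$ and $\alpha'\kappa_\pm\ne0$, the number $\eta_1$ can be taken as small as we like. The growth rate is therefore
\begin{equation}
\re\lambda\simeq\frac g2\,\sin\delta\,\sqrt{c\,|\alpha'\kappa_\pm|\cos\delta}\;k^{3/2}, \label{rate}
\end{equation}
with a relative error that is arbitrarily small if first $g$ and then $k$ is small. It exceeds the damping $\nu_\pm k^2$ at large scales.

\section{Short remarks on particular noises and on the range of validity}

For a fixed noise with $Q'(c)\neq0$, inequality (\ref{S}) holds at all sufficiently small $g$. From (\ref{Q}),
\begin{equation}
Q'(c)=-\frac{2\beta^4}{\pi^2c^3}\int dp\,p^2{\cal D}(p)\int_0^1\frac{\mu^4(1-\mu^2)\,d\mu}{(p^2+\beta^2\mu^2)^3}. \label{Qp}
\end{equation}
Take $w_1=w_2=0$, so that ${\cal D}=(uD^{vv}-D^{bb})/2u\nu$.

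For purely hydrodynamic noise, $Q'<0$ at every $c>0$. Every solution of (\ref{self}) is then stable at weak coupling. This applies to the seeded state of \cite{stab} with band-limited noise. It also applies without a seed, if the helicity $H^{vv}(p)$ changes sign once and obeys (\ref{exist}). Such a noise is realizable, since only $|H^{vv}|\le D^{vv}$ is required. It lies outside the negative result of \cite{stab}, where $H^{vv}/D^{vv}$ is constant.

For the power laws (\ref{power}) with $h=0$, the field is fixed by the ratio $g_2\rho_2/g_1\rho_1$ in the window (\ref{window}). At a given $c$, the integral (\ref{Qp}) vanishes for exactly one value of $g_2/g_1$. For all other values the state is stable at small $g$.

At the exceptional value let $u\neq1$ and $g_3\rho_3\ne0$. Then $\kappa_++\kappa_-\ne0$ by (\ref{kappa}), and $\alpha'\neq0$ because the root is simple. The state is unstable at all small $g$, with the rate (\ref{rate}), although its curl term vanishes. These parameters are realizable if $g_3$ and the $\rho_r$ are small, so both alternatives of the criterion occur.

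All these statements concern the one-loop equation (\ref{dyson}). The bound $g_0$ depends on the band, and nothing is proved here about large Reynolds numbers or higher loops. When $Q'=O(g)$, the two-loop stress can be expected to shift the threshold. Finally, the spatial mean of ${\bf b}$ is conserved by (\ref{mhd}). The analysis determines which homogeneous states are linearly stable and does not describe their formation.

\section{Conclusion}

The one-loop response of helical MHD in a homogeneous field has been analyzed for a general noise matrix. A finite spontaneous field needs no seed term. It exists and is unique when the residual helical noise ${\cal H}$ changes sign once and satisfies (\ref{exist}). Cancellation of the curl term is necessary for stability but is not sufficient. At weak coupling the outcome is decided by comparing $g|\alpha'\kappa_\pm|$ with $\nu_\pm c|Q'|$. Generically the turbulent stress separates the two Alfv\'en frequencies, and perturbations of every wave vector are damped. When the frequencies coincide and $\alpha'\kappa_\pm\ne0$, oblique waves grow at a rate proportional to $k^{3/2}$.

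\end{document}
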